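# A short proof of constant approximations for ordered median with outliers, matroids, knapsacks and fault tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Zhang gave constant-factor approximations for four generalizations of ordered $k$-median. We give a short proof of all four results, with deterministic algorithms and smaller ratios. Fault tolerance is handled by one greedy laminar family, with no case analysis. The other three problems share one rounding argument, with no sparsification and no discretization of the metric.

## 1. Results

We are given facilities $F$, clients $C$, a metric $d$ on $F\cup C$ (co-located points are allowed), and weights $w_1\ge\dots\ge w_m\ge0$. Put $w_q=0$ for $q>m$. For a nonnegative vector $v$ of any length, let
$$\|v\|=\sum_q w_qv^\downarrow_q,$$
where $v^\downarrow$ is $v$ sorted in nonincreasing order. We must open a set $S\subseteq F$ so as to minimize the value of $\|\cdot\|$ on the vector of service costs.

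* **Outliers (robust ordered $k$-median).** We need $|S|\le k$ and serve $m$ clients of our choice. A served client $j$ costs $d(j,S)$.
* **Matroid.** $S$ must be independent in a given matroid. All $m=|C|$ clients are served, at cost $d(j,S)$.
* **Knapsack.** The same, but the constraint is $\sum_{i\in S}b_i\le\beta$ for given $b_i,\beta\ge0$.
* **Fault tolerance.** We need $|S|\le k$, and $m=|C|$. Client $j$ has a requirement $k_j\ge1$ and pays the sum of its distances to its $k_j$ nearest open facilities.

**Theorem.** *For every fixed $\varepsilon>0$, these problems have deterministic polynomial-time approximation algorithms with the ratios in the last column. The fault-tolerant result also holds under any matroid constraint.*

| Problem | Deng and Zhang [5] | This paper |
|---|---|---|
| Outliers | $127$ | $67+\varepsilon$ |
| Matroid | $19.8$ | $9+\varepsilon$ |
| Knapsack | $41.6$ | $36+\varepsilon$ |
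| Fault tolerance | $666$ (in expectation) | $40+\varepsilon$ |

To my knowledge, the ratios of [5] are the best previously known, and no simpler proof of them has appeared. Plain ordered $k$-median has a $(5+\varepsilon)$-approximation [3].

### What is new

*Fault tolerance.* The proof in [5] builds on [7]. It constructs bundles, separates safe from dangerous clients, filters conflicting clients, builds a laminar family, and then analyzes more than a dozen cases. Lemma 2 replaces all of this, and every client is treated alike.

*Outliers, matroid and knapsack.* The proof in [5] builds on [9]. For outliers, it enumerates sparse instances and constructs distance bounds by a greedy procedure with an exchange argument. It then balances facility copies by induction, discretizes the metric, and compares three differently scaled LPs. We keep the iterative rounding loop, which we prove in full, and remove the machinery around it.

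* Lemma 3 replaces both preprocessing theorems. After clients from a single ball are set aside, an explicit distance bound is valid.
* A convex decomposition replaces the balancing induction.
* One estimate, in Section 4.5, pays for the last fractional facility for both knapsack and outliers.

### Ideas taken from earlier work

Lemma 1 is a form of the guessed proxy costs of [1, 2, 3]. Guessing individual connection lengths for fault tolerance comes from [5]. Lemma 2 combines heaviest-first clustering, used at a single radius in [8], with the absorption of smaller sets used in [7]. Iterative rounding and star constraints come from [9]. The factor-two rule that gives the constant 9 comes from [8]. The radii $\rho_j$ are an ordered version of Kumar's [10].

### Standard facts

The proofs cite only three textbook facts. The *polytope* of a matroid is the convex hull of the indicator vectors of its independent sets. We write $z(A)=\sum_{e\in A}z_e$.

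* **(P1)** A matroid polytope, cut by integer lower and upper bounds on $z(A)$ for the sets $A$ of a laminar family, has only integral vertices. Indeed, the tight rank constraints are spanned by a chain, and two laminar families give a totally unimodular matrix [11, Ch. 41].
* **(P2)** If $\mathbf 1_X$ and $\mathbf 1_Y$ are adjacent vertices of a matroid polytope, then $|X\setminus Y|\le1$ and $|Y\setminus X|\le1$ [11, Ch. 40].
* **(P3)** For a rational polytope with a polynomial-time separation oracle, one can find an optimal vertex in polynomial time. One can also write any given rational point of it as a convex combination of polynomially many vertices. Matroid polytopes have such oracles [6].

We assume that the instance is feasible and that $w_1>0$. Its optimal value is $\mathrm{OPT}$. To *guess* means to try all of polynomially many options, skip those with an infeasible LP, and return the best solution found. We analyze the correct guess.

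## 2. Linearizing the objective

The function $\|\cdot\|$ is monotone, homogeneous and subadditive, since it is a maximum of nonnegative linear forms. Appending zeros does not change it. Let $W(u)=w_1+\dots+w_u$ and $n_v(r)=|\{q:v_q>r\}|$. Then
$$\|v\|=\int_0^\infty W(n_v(r))\,dr .$$

**Lemma 1.** *Fix $\varepsilon\in(0,1]$. Let $a$ be an unknown vector of $N$ client–facility distances, with $N$ known and polynomially bounded. We can guess a step function $g:[0,\infty)\to\mathbb Z_{\ge0}$ with $g\ge n_a$ and*
$$U:=\int_0^\infty W(g(r))\,dr\le(1+4\varepsilon)\|a\|.$$

*Proof.* Guess $M=\max_q a_q$. Let $r_l=M(1+\varepsilon)^{-l}$ for $0\le l\le L:=\lceil\log_{1+\varepsilon}(N/\varepsilon)\rceil$. Set $g=0$ on $[M,\infty)$ and $g=N$ on $[0,r_L)$. On $[r_l,r_{l-1})$, let $g$ be $n_a(r_l)$ rounded up to the set $\{0\}\cup\{\lfloor(1+\varepsilon)^s\rfloor:s\in\mathbb Z_{\ge0}\}$.

These $L$ values form a monotone sequence over $O(\log N)$ possible values. So there are only $2^{L+O(\log N)}=N^{O(1)}$ options.

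Clearly $g\ge n_a$. For $r\ge r_L$ we have $g(r)\le(1+\varepsilon)\,n_a(r/(1+\varepsilon))$. Since $W$ is nondecreasing and $W(u)/u$ is nonincreasing,
$$U\le r_LW(N)+(1+\varepsilon)^2\|a\|\le\varepsilon w_1M+(1+\varepsilon)^2\|a\|\le(1+4\varepsilon)\|a\|.\qquad\square$$

Given $g$, define a nondecreasing function $\varphi$ and a number $\Phi$ by
$$\varphi(x)=\int_0^xw_{g(r)+1}\,dr,\qquad \Phi=\int_0^\infty w_{g(r)+1}\,g(r)\,dr .$$
Then every nonnegative vector $v$ satisfies
$$n_v\le g\quad\Longrightarrow\quad\sum_q\varphi(v_q)\le\Phi\quad\Longrightarrow\quad\|v\|\le U.\tag{1}$$
The first implication holds because $\sum_q\varphi(v_q)=\int_0^\infty w_{g(r)+1}\,n_v(r)\,dr$. For the second, integrate the inequality
$$W(n_v(r))\le W(g(r))+w_{g(r)+1}\bigl(n_v(r)-g(r)\bigr),$$
which holds because $W$ is concave.

## 3. Fault tolerance

Write $B(j,r)=\{i\in F:d(i,j)\le r\}$.

**Lemma 2.** *Given $y\in\mathbb Q_{\ge0}^F$, we can compute in polynomial time a laminar family $\mathcal L$ on $F$ with the following property. For every client $j$ and every $r\ge0$, some $A\in\mathcal L$ satisfies*
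$$A\subseteq B(j,20r)\qquad\text{and}\qquad y(A)\ge y(B(j,r)).$$

*Proof.* Let $\delta$ be the smallest positive distance. Run rounds $s=0,\delta,4\delta,16\delta,\dots$, ending with the first $s$ that is at least the diameter of the space. Maintain a partition of $F$ into *blocks*, each of diameter at most $s$ when round $s$ starts. Initially the blocks are singletons and $\mathcal L=\{\emptyset\}$.

In round $s$, let $A_j$ be the union of the blocks that meet $B(j,s)$. Its diameter is at most $s+2s+s=4s$. Scan the nonempty sets $A_j$ in nonincreasing order of $y(A_j)$, and select each one that is disjoint from those already selected in this round. Add each selected set to $\mathcal L$ and merge it into a single block. The diameter bound holds for the next round. Since blocks only merge, $\mathcal L$ is laminar.

If $B(j,s)\neq\emptyset$, then $A_j$ shares a block with a selected set $A$ such that $y(A)\ge y(A_j)\ge y(B(j,s))$. That block meets $B(j,s)$, so $A\subseteq B(j,5s)$. If $B(j,s)=\emptyset$, take $A=\emptyset$.

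Finally, for each $r\ge0$ there is a round with $s\le4r$ and $B(j,r)\subseteq B(j,s)$. For $r<\delta$ it is round $0$. Otherwise it is the first round with $s\ge r$, or the last round if there is none. $\square$

### The LP

Let $P$ be the polytope of the given matroid; for $|S|\le k$ this is the uniform matroid. Let $a$ list all $\sum_jk_j$ individual connection lengths of an optimal solution.

Write $\mathrm{Top}_\ell$ for the sum of the $\ell$ largest entries, so that $\|\cdot\|=\sum_\ell(w_\ell-w_{\ell+1})\mathrm{Top}_\ell$. Any $\ell$ connections belong to at most $\ell$ clients. Hence $\mathrm{Top}_\ell(a)$ is at most the sum of the $\ell$ largest optimal service costs, and $\|a\|\le\mathrm{OPT}$.

Apply Lemma 1 to $a$. With $c_j=\sum_id(i,j)x_{ij}$, minimize $\|c\|$ subject to
$$y\in P,\qquad0\le x_{ij}\le y_i,\qquad\sum_ix_{ij}=k_j,\qquad\sum_{i,j}\varphi(d(i,j))\,x_{ij}\le\Phi .$$
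This is a linear program, because $\mathrm{Top}_\ell(c)=\min_{t\ge0}\bigl(\ell t+\sum_j(c_j-t)^+\bigr)$. The optimal integral solution is feasible by (1), so $\|c\|\le\mathrm{OPT}$.

### Rounding

Apply Lemma 2 to $y$. By (P1) and (P3), we can write $y=\mathbb E[\mathbf 1_S]$ for a random independent set $S$ with polynomially many outcomes, all satisfying
$$\lfloor y(A)\rfloor\le|S\cap A|\le\lceil y(A)\rceil\qquad(A\in\mathcal L).$$
Return the best outcome.

### Analysis

Define
$$u_j(r)=\sum_{i:\,d(i,j)>r}x_{ij},\qquad D_j(r)=\bigl(k_j-|S\cap B(j,20r)|\bigr)^+ .$$
The set $A$ that Lemma 2 gives for $(j,r)$ satisfies $y(A)\ge k_j-u_j(r)$ and $D_j(r)\le(k_j-|S\cap A|)^+$. The function $t\mapsto(k_j-t)^+$ is linear between consecutive integers. Therefore
$$D_j(r)\le u_j(r)+1\ \text{ always},\qquad\mathbb E\,D_j(r)\le u_j(r).\tag{2}$$
Since $u_j(r)=0$ for large $r$, every outcome has at least $k_j$ facilities.

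Let $20v_j$ be the distance from $j$ to its $k_j$-th nearest facility in $S$. Then $D_j(r)\ge1$ for $r<v_j$, and $D_j(r)=0$ otherwise. Also $\int_0^\infty u_j(r)\,dr=c_j$. By the first part of (2), the service cost of $j$ is
$$20\int_0^{v_j}D_j(r)\,dr\le20(c_j+v_j).$$
By the second part, $\Pr[v_j>r]\le u_j(r)$. Hence
$$\mathbb E\sum_j\varphi(v_j)\le\sum_j\int_0^\infty w_{g(r)+1}\,u_j(r)\,dr=\sum_{i,j}\varphi(d(i,j))\,x_{ij}\le\Phi .$$
By (1), some outcome has $\|v\|\le U$. Its objective is at most $20(\|c\|+U)\le(40+80\varepsilon)\mathrm{OPT}$. Rescaling $\varepsilon$ proves the fault-tolerant case. $\square$

*Remark.* By (2), the expected service cost of $j$ is at most $20c_j$. So for the sum objective the ratio is 20, with any matroid and any requirements. The earlier ratios I know are 93 under a cardinality constraint [7] and $138+\varepsilon$ under a matroid constraint with equal requirements [4].

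## 4. Outliers, matroid and knapsack

Fix an optimal solution that opens $S^*$ and serves $T^*$. Put $o_j=d(j,S^*)$ for all $j\in C$. Apply Lemma 1 to $(o_j)_{j\in T^*}$, so that $\mathrm{OPT}\le U\le(1+4\varepsilon)\mathrm{OPT}$. Let $\theta=2$ for the outlier problem and $\theta=1$ for the other two.

### 4.1 Distance bounds

For each client $j$, define
$$\rho_j=\max\Bigl\{r\ge0:\ \bigl\|\bigl((r-d(j,h))^+\bigr)_{h\in C}\bigr\|\le U\Bigr\}.$$
The norm here is continuous, nondecreasing and unbounded in $r$. So $\rho_j$ exists, and one evaluation tests whether $r\le\rho_j$.

**Lemma 3.** *We can guess a facility $i_0\in S^*$ and a set $Z\subseteq C$ such that*

1. *$\|(d(j,i_0))_{j\in Z}\|\le3U$, and*
2. *at least $m-|Z|$ clients $j\in T^*\setminus Z$ satisfy $o_j\le\theta\rho_j$.*

*For the matroid and knapsack problems, $Z=\emptyset$.*

*Proof.* If every $j\in T^*$ has $o_j\le\theta\rho_j$, take $Z=\emptyset$ and any $i_0\in S^*$. This always happens when $T^*=C$, because $(o_j-d(j,h))^+\le o_h$ for all $h$.

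Otherwise $\theta=2$. Among the clients $j\in T^*$ with $o_j>2\rho_j$, choose one with the smallest $o_j$. Let $r=o_j/2$, and let $i_0$ be its nearest facility in $S^*$. Let $u$ be the number of clients $h\in T^*$ with $o_h\ge r$. Let $u'$ be the number of clients of $C$ within distance $r$ of $j$. Since $r>\rho_j$,
$$rW(u)\le\mathrm{OPT}\le U<\bigl\|\bigl((r-d(j,h))^+\bigr)_{h\in C}\bigr\|\le rW(u').$$
Hence $u<u'$.

Let $Z$ consist of the $u$ clients nearest to $j$, with ties broken in a fixed order. Every $h\in Z$ has $d(h,j)\le r$, so $d(h,i_0)\le3r$ and $o_h\ge r$. Part 1 follows because $3rW(u)\le3U$. The $m-u$ clients $h\in T^*$ with $o_h<r$ lie outside $Z$, and they satisfy $o_h\le2\rho_h$ by the choice of $j$. This is part 2. It suffices to guess $(i_0,j,u)$. $\square$

The clients in $Z$ will be served by $i_0$. From now on, $j$ ranges over $C\setminus Z$, and $m'=m-|Z|$.

### 4.2 The LP

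Let $P$ be the matroid polytope, or the cube $[0,1]^F$ cut by the knapsack or cardinality inequality. Minimize $\sum_{i,j}\varphi(d(i,j))\,x_{ij}$ subject to
$$y\in P,\qquad y_{i_0}=1,\qquad0\le x_{ij}\le y_i,\qquad\sum_ix_{ij}\le1,\qquad\sum_{i,j}x_{ij}\ge m',$$
$$x_{ij}=0\ \text{ if }d(i,j)>\theta\rho_j,\qquad\qquad\sum_{j:\,d(i,j)>r}x_{ij}\le g(r)\,y_i\quad(i\in F,\ r\ge0).$$
The last family, the *star constraints*, has polynomially many distinct members. Opening $S^*$ and assigning the clients of Lemma 3(2) to their nearest facilities is feasible. So by (1) the LP value is at most $\Phi$.

We now split facilities into copies. Suppose $y_i>0$. The vector $(x_{ij}/y_i)_j$ lies in the unit cube and obeys the integer bounds $g(r)$ on the chain of sets $\{j:d(i,j)>r\}$. By (P1) and (P3), we can write it as a convex combination of indicator vectors of client sets that obey the same bounds. For each such set, with coefficient $\lambda>0$, create a copy $e$ of $i$, call the set $T_e$, and put $z_e=\lambda y_i$.

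Thus $x_{ij}$ is the sum of $z_e$ over the copies $e$ of $i$ with $j\in T_e$. By (1) and the distance constraints,
$$\|(d(e,j))_{j\in T_e}\|\le U,\qquad d(e,j)\le\theta\rho_j\ \text{ for } j\in T_e.\tag{3}$$

Copies inherit the location and knapsack weight of their facility. In the matroid case, the copies of one facility are parallel elements. Let $E$ be the set of copies, and let $P'\subseteq[0,1]^E$ be the analogue of $P$. Then $z\in P'$, and every feasible set of copies gives a feasible set of facilities.

### 4.3 Iterative rounding

We maintain the following data.

* Each client has a set $E_j$, initially $\{e:j\in T_e\}$.
* Each client is *partial* or *full*, and initially all are partial. A full client has a radius $R_j$.
* $\mathcal K$ is a family of disjoint sets $K\subseteq E$, each with a number $r_K$ such that $\operatorname{diam}K\le2r_K$. Initially it contains only the set $K_0$ of copies of $i_0$, with $r_{K_0}=0$.

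Put
$$f_j(z)=\sum_{e\in E_j}z_e\,\varphi(d(e,j))+\begin{cases}(1-z(E_j))\,\varphi(R_j)&\text{if $j$ is full,}\\0&\text{if $j$ is partial.}\end{cases}$$
The auxiliary LP minimizes $\sum_jf_j(z)$ subject to $z\in P'$, $z(K)=1$ for $K\in\mathcal K$, $z(E_j)\le1$ for all $j$, and
$$\#\{\text{full clients}\}+\sum_{j\text{ partial}}z(E_j)\ge m'.\tag{4}$$
The vector $z$ of Section 4.2 is feasible and has value at most $\Phi$.

Repeatedly compute an optimal vertex $z$. Stop if $z(E_j)<1$ for all $j$. Otherwise pick $j$ with $z(E_j)=1$ and do the following.

1. Make $j$ full, if it is not already, and set $R_j=\max_{e\in E_j}d(e,j)$.
2. If no $K\in\mathcal K$ with $r_K\le2R_j$ meets $E_j$, remove from $\mathcal K$ all sets that meet $E_j$ and insert $K':=E_j$ with $r_{K'}=R_j$.
3. Delete from $E_j$ (but not from $K'$) the copies at distance $R_j$ from $j$.

After these steps $z$ is still feasible. Its value is unchanged, because the deleted copies have total mass $1-z(E_j)$, for the new $E_j$, and each costs $\varphi(R_j)$. So the LP value stays at most $\Phi$. Each iteration decreases $\sum_j|E_j|$, so there are polynomially many iterations. The set $K_0$ is never removed, and $R_j\le\theta\rho_j$ by (3).

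**Invariant.** *For each full client $h$, some $K\in\mathcal K$ satisfies $d(h,K)+4r_K\le9R_h$.*

For the picked client $j$, step 2 ensures that some $K\in\mathcal K$ has $d(j,K)\le R_j$ and $r_K\le2R_j$, which suffices. Suppose the set $K$ of another client $h$ is removed. Then $K'$ meets $K$ and $r_{K'}<r_K/2$, so
$$d(h,K')+4r_{K'}\le\bigl(d(h,K)+2r_K\bigr)+2r_K\le9R_h .$$
This proves the invariant. Consequently, any $X\subseteq E$ that meets every $K\in\mathcal K$ contains a copy of $i_0$ and satisfies
$$d(j,X)\le9R_j\qquad\text{for every full } j.\tag{5}$$

### 4.4 Choosing the facilities

Let $z$ be the final vertex. No constraint $z(E_j)\le1$ is tight, so $z$ remains a vertex when these constraints are dropped. In the matroid and knapsack problems $m'=|C|$. There (4) forces every client to be full, and so (4) can be dropped too.

*Matroid.* By (P1), $z=\mathbf 1_X$ for an independent set $X$. Put $Y=X$.

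*Knapsack and outliers.* Let
$$Q=\{z'\in[0,1]^E:\ z'(K)=1\text{ for all }K\in\mathcal K\},$$
with the further constraint $z'(E)\le k$ in the outlier problem. This is a face of the polytope of a partition matroid. Its parts are the sets $K$, each of capacity 1, and the set of remaining copies, whose capacity is unlimited for knapsack and $k-|\mathcal K|$ for outliers.

The point $z$ is a vertex of $Q$ cut by one inequality, namely the knapsack inequality or (4). So $z$ is a convex combination of two equal or adjacent vertices $\mathbf 1_X,\mathbf 1_Y$ of $Q$. At least one of them satisfies that inequality; call it $\mathbf 1_X$.

In all three problems we open $X$. It is feasible and meets every $K\in\mathcal K$. The support of $z$ lies in $X\cup Y$. By (P2), each of $X\setminus Y$ and $Y\setminus X$ has at most one element.

### 4.5 The cost

**Full clients.** Put $v_j=\min\{R_j,\ d(j,X\cup Y)\}$ for each full $j$. The number $f_j(z)$ is a convex combination of values that are all at least $\varphi(v_j)$. Hence $\sum_j\varphi(v_j)\le\Phi$, and (1) gives $\|v\|\le U$.

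Let $J$ be the set of full clients with $d(j,X)>9v_j$. If $J$ is empty, the full clients cost at most $9U$. By (5), this is always so when $X=Y$, and in particular in the matroid problem.

Otherwise, (5) shows that every $j\in J$ has $v_j=d(j,e')$, where $e'$ is the single element of $Y\setminus X$. Choose $h\in J$ with the smallest $v_h$. Then every $j\in J$ has $d(j,h)\le2v_j$, and therefore
$$d(j,X)\le d(j,h)+9R_h\le2v_j+9\theta\rho_h,\qquad\quad\rho_h\le(\rho_h-d(j,h))^++2v_j .$$
Take norms over $j\in J$ in the second inequality. By the definition of $\rho_h$, this gives $\rho_hW(|J|)\le U+2U$. The first inequality now yields
$$\|(d(j,X))_{j\text{ full}}\|\le9\|v\|+9\theta\rho_hW(|J|)\le(9+27\theta)\,U .$$
For knapsack, all clients are full and the total is at most $36U$. For outliers, the full clients cost at most $63U$.

**The remaining clients in the outlier problem.** Since $\mathbf 1_X$ satisfies (4),
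$$\#\{\text{full clients}\}+\sum_{j\text{ partial}}|X\cap E_j|\ge m-|Z| .$$
A copy in $X\cap Y$ has $z_e=1$, so it lies in no $E_j$, as $z(E_j)<1$. Thus only the single copy $e\in X\setminus Y$, if it exists, contributes to the sum. The sum therefore counts distinct partial clients, all in $T_e$. By (3), serving them from $e$ costs at most $U$. By Lemma 3, serving $Z$ from $i_0$ costs at most $3U$.

These two groups and the full clients are disjoint, and together they contain at least $m$ clients. Any $m$ of them cost at most $63U+U+3U=67U$.

We have obtained cost at most $9U$, $36U$ and $67U$ for the matroid, knapsack and outlier problems respectively. Since $U\le(1+4\varepsilon)\mathrm{OPT}$, rescaling $\varepsilon$ completes the proof of the Theorem. $\square$
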